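\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\bK}{\breve{K}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lf}{\mathrm{lf}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Nrd}{Nrd}

\title[Representations in the Lubin-Tate tower]{Local analyticity and locally finite vectors in the Lubin-Tate tower: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

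\begin{abstract}
The automorphism group $\Gamma$ of a one-dimensional formal module of finite height acts on the \'etale coverings $X_m$ of the Lubin-Tate moduli space, and on the spaces $M^s_m$ of global sections of the tensor powers of the universal Lie algebra. Sheth proved that the strong dual of $M^s_m$ is a locally analytic representation, and determined the locally finite vectors of $M^s_m$. We give a short proof of both results, for every $p$-adic base field, level $m$ and weight $s$. The finiteness of a group of deck transformations forces $\Gamma$ to act, near the identity, by exponentials of vector fields. One of these vector fields, expanded at one point, then determines the locally finite vectors. As a corollary, both results extend to the pullbacks of all homogeneous vector bundles on the projective space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

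Equivariant vector bundles on rigid analytic spaces are a basic source of locally analytic representations in the sense of Schneider and Teitelbaum \cite{ST}. The best understood case is that of Drinfeld's upper half space (cf.\ \cite{STb}, \cite{Orl}). For the Lubin-Tate moduli space over $\mathbb{Q}_p$, local analyticity was established by Kohlhaase (\cite{Koh}, Theorem 3.5). Sheth \cite{She} extended this to all finite extensions $K$ of $\mathbb{Q}_p$ and to all of Drinfeld's coverings, and he computed the locally finite vectors. The purpose of this article is to derive both of his results from a single elementary formula for the group action.

Let $\fo$ be the valuation ring of $K$ and $\bK$ the completed maximal unramified extension of $K$. Let $X_m$ be the rigid $\bK$-analytic space of deformations, with level-$m$-structure, of a one-dimensional formal $\fo$-module of height $h$. It carries an action of $\Gamma=\fo_{B_h}^\times$, where $B_h$ is the central division algebra over $K$ of invariant $1/h$. For $s\in\mathbb{Z}$, let $M^s_m$ be the space of sections over $X_m$ of the $s$-th tensor power of the Lie algebra of the universal deformation. Sheth's results are the following, for all $m\geq 0$ and $s\in\mathbb{Z}$.
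\begin{enumerate}
\item[(A)] \emph{The strong dual $(M^s_m)'_b$ is a locally $K$-analytic representation of $\Gamma$} (Theorem \ref{thmA}).
\item[(B)] \emph{If $\bK_m$ is the $m$-th Lubin-Tate extension of $\bK$, the locally finite vectors are
\[
(M^s_m)_{\lf}\cong\bK_m\otimes_{\bK}H^0(\PP^{h-1}_{\bK},\cO(s)),
\]
and they form a finite dimensional semi-simple locally algebraic representation} (Theorem \ref{thmB}).
\end{enumerate}

In \cite{She}, the proof of (A) begins with deformation-theoretic estimates showing that the action is continuous. It continues with explicit computations on the Gross-Hopkins fundamental domain and with the structure theory of distribution algebras of uniform pro-$p$ groups. The proof of (B) first determines the composition factors of the sections over the fundamental domain, and then treats the cases $s=0$, $s<0$ and $s>0$ separately. The last case uses the Hecke action on the tower, Fargues' cellular decomposition, highest weight theory and a gluing argument.

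We need none of these steps. Beyond the construction of the spaces $X_m$, we use two facts about them, both of which are also inputs to \cite{She}: the Gross-Hopkins period morphism is \'etale, and, for (B) only, $X_m$ is geometrically connected over $\bK_m$. The argument has two steps.
\begin{enumerate}
\item[1.] Each $b\in B_h$ defines a vector field $\partial_b$ through the period morphism. On a $\Gamma$-stable affinoid, and for small $b$, the action of $\exp(b)$ and the operator $\exp(\partial_b)$ commute and differ by a deck transformation. There are only finitely many deck transformations, say $N$. Hence $\exp(Nb)$ acts as $\exp(\partial_{Nb})$, and (A) follows.
\item[2.] By step 1, a finite dimensional subrepresentation is stable under the vector fields. A suitable linear combination of them raises the order of vanishing at a given point, so it acts nilpotently there. This forces the Taylor series of a locally finite section to be a polynomial of degree at most $s$, and (B) follows.
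\end{enumerate}
A formal consequence is the extension to other vector bundles that Sheth proposed in the introduction of \cite{She} (Corollary \ref{bundles}).

Several ingredients have appeared before. Lifting vector fields along the period morphism is an idea of Gross and Hopkins \cite{GH}, \cite{HG}, and Lo \cite{Lo} used the resulting Lie algebra action to study analyticity in height two and level zero. The operator in step 2 is among those computed in \cite{Koh}, Lemma 4.1. The use of \'etaleness to extend derivations to level $m$, and of geometric connectedness to identify the constants, follows \cite{She}. There are also general results on the differentiability and $\mathbb{Q}_p$-analyticity of actions already known to be continuous (\cite{KL2}, Proposition 1.3.6; \cite{Ard}, Proposition 3.2.5; \cite{Pan}, Proposition 2.7). Step 1 does not use them, and it yields continuity, analyticity and the $K$-linearity of the derivative together. It is close in spirit to the automatic continuity arguments of \cite{KL1}, Appendix A, which rest on subgroups of finite index being open.

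\subsection*{Notation and conventions}
We fix a uniformizer $\varpi$ of $K$ and write $\breve{\fo}$ for the valuation ring of $\bK$. We put $\bK_0=\bK$, and let $K_h\subseteq B_h$ be an unramified extension of $K$ of degree $h$. Unless otherwise indicated, vector spaces, algebras, derivations, tensor products and rigid spaces are over $\bK$. Being open in $B_h^\times$, the group $\Gamma$ is locally $K$-analytic, and the series $\exp(b)=\sum b^n/n!$ is a $K$-analytic isomorphism from a neighbourhood of $0$ in $B_h$ onto a neighbourhood of $1$ in $\Gamma$. Since $|n!|\geq|p|^n$, the exponential series converges at every element of norm at most $|p|^2$ of a Banach algebra. Recall that homomorphisms of affinoid algebras are always continuous (\cite{BGR}, 6.1.3, Theorem 1).

\section{The coverings of the Lubin-Tate moduli space and the period morphism}

This section fixes the objects and states the two geometric results that we use.

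\subsection{The coverings and the equivariant line bundles}\label{setup}
Let $H_0$ be a one-dimensional formal $\fo$-module of height $h$ over the residue field of $\breve{\fo}$, so that $\mathrm{Aut}(H_0)=\Gamma$. Its deformations with Drinfeld level-$m$-structure are represented by a local ring $R_m$. One has $R_0\cong\breve{\fo}[[u_1,\dots,u_{h-1}]]$, and $R_m$ is finite free over $R_0$ and \'etale after inverting $\varpi$ (\cite{Dr}, Propositions 4.2 and 4.3; \cite{Str}, Theorem 2.2). Thus the generic fibre $X_m$ of $\mathrm{Spf}(R_m)$ is finite \'etale over the open unit polydisc $X_0$.

The group $\Gamma$ acts on the $\breve{\fo}$-algebras $R_0\subseteq R_m$. It also acts semilinearly on the Lie algebra of the universal deformation, which is a free module $R_0t$ of rank one. The $s$-th tensor power of this module defines an equivariant line bundle $\mathcal{M}^s_m$ on $X_m$, with global sections
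\[
M^s_m=\cO(X_m)\,t^s .
\]

We fix $m$. Let $\mathfrak{m}$ be the maximal ideal of $R_0$, and for $l\geq1$ put
\[
U_l=\{x\in X_m : |f(x)|\leq|\varpi|^{1/l}\text{ for all }f\in\mathfrak{m}\},\qquad M^s_{m,l}=\cO(U_l)\,t^s .
\]
The set $U_l$ is visibly $\Gamma$-stable. It is affinoid, being the preimage of the closed polydisc $\mathbb{B}_l\subseteq X_0$ of radius $|\varpi|^{1/l}$. A basis of $R_m$ over $R_0$ identifies the restriction $M^s_m\to M^s_{m,l}$ with a finite direct sum of copies of $\cO(X_0)\to\cO(\mathbb{B}_l)$. Hence this restriction is injective with dense image, and $M^s_m=\varprojlim_l M^s_{m,l}$ is a nuclear Fr\'echet space, like the space of functions on an open polydisc (cf.\ \cite{NFA}, \S19).

\subsection{The period morphism and the field of constants}

\begin{theorem}[Gross-Hopkins; \cite{GH}, Propositions 22.4, 23.2 and 23.5]\label{GH}
There is an $h$-dimensional subrepresentation $V\subseteq M^1_0$, isomorphic to $B_h\otimes_{K_h}\bK$ with $\Gamma$ acting by left multiplication, whose elements have no common zero. The resulting morphism $\Phi:X_0\to\PP(V)\cong\PP^{h-1}_{\bK}$ to the space of hyperplanes in $V$ is \'etale.
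\end{theorem}

The composite $\Phi_m:X_m\to X_0\to\PP(V)$ is therefore \'etale and equivariant, and $\mathcal{M}^s_m=\Phi_m^*\cO(s)$. The action of $\Gamma$ on $V$ extends to the $K$-algebra $B_h$, and
\begin{equation}\label{split}
B_h\otimes_K\bK\longrightarrow\End(V)
\end{equation}
is bijective, because its source is a simple algebra of dimension $h^2$.

\begin{theorem}[Strauch; \cite{Str}, Corollary 3.4, Theorems 4.3 and 4.4]\label{Strauch}
The ring $\cO(X_m)$ contains $\bK_m$ as a $\Gamma$-stable subfield, on which $\Gamma$ acts through the reduced norm $\Nrd:\Gamma\to\fo^\times$ and the reciprocity map $\fo^\times\to\mathrm{Gal}(\bK_m/\bK)$. For every finite extension $E$ of $\bK_m$, the space $X_m\times_{\bK_m}E$ is connected.
\end{theorem}

\section{Locally analytic representations at all levels}

We first express the action of small elements of $\Gamma$ as an exponential. Local analyticity then follows by transposition.

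\subsection{An exponential formula for the $\Gamma$-action}\label{expsec}
To treat all weights at once, we regard $t$ as a variable. Fix $l\geq 1$ and put
\[
A=\cO(U_l)\langle t,t^{-1}\rangle,\qquad Y=\Sp(A)=U_l\times\{|t|=1\}.
\]
For $\gamma\in\Gamma$ we have $\gamma(t)\in R_0^\times t$, and a unit of $R_0$ has absolute value $1$ at every point. So $\gamma$ acts on the Banach algebra $A$ by an automorphism $\rho(\gamma)$. We assume nothing about the continuity of $\rho$ as a function of $\gamma$. Each $M^s_{m,l}$ is a closed $\Gamma$-stable subspace of $A$, and in particular $V\subseteq A$.

Choose a basis $v_i=\varphi_it$ $(0\leq i\leq h-1)$ of $V$. Then
\[
v=(v_0,\dots,v_{h-1}):Y\longrightarrow\mathbb{A}^h
\]
is \'etale. Indeed, over the open set $z_i\neq0$ of $\mathbb{A}^h$, with coordinates $((z_j/z_i)_{j\neq i},z_i)$, it is given by $(x,t)\mapsto(\Phi_m(x),\varphi_i(x)t)$. It follows that $dv_0,\dots,dv_{h-1}$ is a basis of the module of continuous differentials of $A$. Hence every $a\in\End(V)$ extends to a \emph{unique} continuous derivation of $A$, namely
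\[
\partial_a=\sum_{i=0}^{h-1}a(v_i)\frac{\partial}{\partial v_i}.
\]
The map $a\mapsto\partial_a$ is $\bK$-linear. In particular, we obtain a $K$-linear map $b\mapsto\partial_b$ from $B_h$ to the Banach algebra of bounded operators on $A$.

\begin{lemma}\label{deck}
The group $\Delta$ of algebra automorphisms of $A$ that fix $V$ pointwise is finite.
\end{lemma}

\begin{proof}
The elements of $\Delta$ correspond to the automorphisms $\tau$ of $Y$ with $v\circ\tau=v$. On each of the finitely many connected components of $Y$, choose a point $y_j$ with values in an algebraic closure of $\bK$. The fibres of $v$ are zero-dimensional affinoids, so there are only finitely many possibilities for the tuple $(\tau(y_j))_j$. This tuple determines $\tau$. Indeed, $v$ is \'etale and separated, so the diagonal of $Y\times_{\mathbb{A}^h}Y$ is open and closed, and hence so is the locus in $Y$ where two such automorphisms agree.
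\end{proof}

\begin{proposition}\label{exp}
For all $b$ in a neighbourhood of $0$ in $B_h$, we have
\[
\rho(\exp b)=\exp(\partial_b)=\sum_{n\geq0}\frac{\partial_b^{\,n}}{n!},
\]
where the series converges in the operator norm of $A$.
\end{proposition}

\begin{proof}
As $B_h$ is finite dimensional over $K$, there is $r\geq2$ such that $\|\partial_b\|\leq|p|^2$ for all $b\in p^r\fo_{B_h}$. Take such a $b$ and put $\gamma=\exp b\in\Gamma$. The series $\exp(\partial_b)$ converges, and by the Leibniz rule it is an algebra automorphism of $A$, with inverse $\exp(-\partial_b)$. On $V$ it acts as $\sum b^n/n!=\gamma$. Therefore
\[
\tau=\rho(\gamma)^{-1}\exp(\partial_b)\in\Delta .
\]
The continuous derivation $\rho(\gamma)\partial_b\rho(\gamma)^{-1}$ acts on $V$ as $\gamma b\gamma^{-1}=b$, so it equals $\partial_b$ by uniqueness. Hence the two factors of $\tau$ commute. If $N$ is the order of $\Delta$, the relation $\tau^N=1$ now reads
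\[
\rho(\exp(Nb))=\rho(\gamma)^N=\exp(\partial_b)^N=\exp(\partial_{Nb}).
\]
This proves the formula on the neighbourhood $Np^r\fo_{B_h}$ of $0$.
\end{proof}

\begin{corollary}\label{stable}
If a closed subspace $W\subseteq A$ is stable under an open subgroup of $\Gamma$, then it is stable under $\partial_a$ for every $a\in\End(V)$.
\end{corollary}

\begin{proof}
For $b\in B_h$ and $f\in W$, Proposition \ref{exp} gives
\[
\partial_bf=\lim_{n\to\infty}p^{-n}\big(\rho(\exp(p^nb))f-f\big)\in W .
\]
By \eqref{split}, the elements $b$ span $\End(V)$ over $\bK$.
\end{proof}

\subsection{Local analyticity of the $\Gamma$-action on $(M^s_m)'_b$}
A representation of $\Gamma$ by continuous operators on a barrelled Hausdorff locally convex space is \emph{locally $K$-analytic} if all its orbit maps are. We denote by $D(\Gamma)$ and $D(\Gamma_{\mathbb{Q}_p})$ the algebras of $\bK$-valued locally $K$-analytic and locally $\mathbb{Q}_p$-analytic distributions on $\Gamma$. Strong duality is an anti-equivalence between nuclear Fr\'echet spaces and spaces of compact type, and the latter are barrelled and Hausdorff. Under this duality, continuous $D(\Gamma)$-modules correspond to locally $K$-analytic representations (\cite{ST}, \S1 and Corollary 3.4).

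\begin{theorem}\label{thmA}
For all $m\geq0$ and $s\in\mathbb{Z}$, the strong dual $(M^s_m)'_b$ is a locally $K$-analytic representation of $\Gamma$ on a space of compact type. The $\Gamma$-action on $M^s_m$ extends to a continuous action of $D(\Gamma_{\mathbb{Q}_p})$, which factors through a continuous action of $D(\Gamma)$.
\end{theorem}

\begin{proof}
The space $(M^s_m)'_b$ is of compact type by Section \ref{setup}. Each $\gamma\in\Gamma$ acts continuously on all $M^s_{m,l}$, hence on $M^s_m$ and on its strong dual.

Let $\lambda\in(M^s_m)'_b$. For some $l$ it belongs to the Banach space $(M^s_{m,l})'$, which injects continuously and equivariantly into $(M^s_m)'_b$. We apply Section \ref{expsec} with this $l$. By Corollary \ref{stable}, the operators $\partial_b$ preserve $M^s_{m,l}$. Choose a $K$-basis $(b_i)$ of $B_h$ with $\|\partial_{b_i}\|\leq|p|^2$. For all sufficiently small $x_i\in K$, Proposition \ref{exp} gives
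\[
\exp\Big(\sum_ix_ib_i\Big)\cdot\lambda=\sum_{n\geq0}\frac{(-1)^n}{n!}\,\lambda\circ\Big(\sum_ix_i\partial_{b_i}\Big)^n .
\]
The right hand side is a power series in the $x_i$ with coefficients in $(M^s_{m,l})'$, and its coefficients in degree $n$ have norm at most $|p|^n\|\lambda\|$. So the orbit map of $\lambda$ is $K$-analytic near $1$. Applying this to $\gamma\lambda$ shows that it is $K$-analytic near any $\gamma\in\Gamma$.

By duality, $M^s_m$ is a continuous $D(\Gamma)$-module. The algebra $D(\Gamma_{\mathbb{Q}_p})$ then acts through the natural continuous homomorphism $D(\Gamma_{\mathbb{Q}_p})\to D(\Gamma)$.
\end{proof}

\section{Locally finite vectors in the global sections}

A vector of a $\Gamma$-representation $M$ is \emph{locally finite} if it lies in a finite dimensional subspace stable under an open subgroup of $\Gamma$. These vectors form a subrepresentation $M_{\lf}$.

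\subsection{Locally finite vectors in $M^s_m$}
Put $V_s=H^0(\PP(V),\cO(s))$. Thus $V_s=\Sym^s(V)$ for $s\geq0$. For $s<0$ we have $V_s=0$, except when $h=1$, in which case $V_s=V^{\otimes s}$. Pulling back along $\Phi_m$ and multiplying by constants gives an equivariant map
\[
\mu:\bK_m\otimes V_s\longrightarrow(M^s_m)_{\lf}.
\]
Its target is a $\bK_m$-subspace of $M^s_m$, because $\bK_m$ is finite dimensional and $\Gamma$-stable. To prove that $\mu$ is bijective, we need one observation about formal power series.

\begin{lemma}\label{poly}
Let $E$ be a field of characteristic $0$, let $h\geq2$ and $s\in\mathbb{Z}$. Consider the operator
\[
\delta=w_1\Big(s-\sum_{j=1}^{h-1}w_j\frac{\partial}{\partial w_j}\Big)
\]
on $E[[w]]=E[[w_1,\dots,w_{h-1}]]$. Every finite dimensional $\delta$-stable $E$-subspace is contained in the space $E[w]_{\leq s}$ of polynomials of degree at most $s$, which is zero if $s<0$.
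\end{lemma}

\begin{proof}
The non-zero elements of a finite dimensional subspace have bounded order of vanishing at the origin, and $\delta$ raises this order. So each element $F$ of our subspace satisfies $\delta^nF=0$ for some $n\geq 1$. Write $F=\sum_dF_d$ with $F_d$ homogeneous of degree $d$. The part of $\delta^nF$ of degree $d+n$ is
\[
(s-d)(s-d-1)\cdots(s-d-n+1)\,w_1^nF_d .
\]
For $d>s$ the numerical factor is non-zero, and so $F_d=0$.
\end{proof}

\begin{theorem}\label{thmB}
For all $m\geq0$ and $s\in\mathbb{Z}$, the map $\mu$ is an isomorphism of $\Gamma$-representations. In particular,
\[
(M^s_m)_{\lf}\cong\bK_m\otimes\Sym^s(B_h\otimes_{K_h}\bK)\qquad\text{for }s\geq0,
\]
and $(M^s_m)_{\lf}=0$ for $s<0$ and $h\geq2$. The representation $(M^s_m)_{\lf}$ is finite dimensional, semi-simple and locally algebraic.
\end{theorem}

\begin{proof}
If $h=1$, then $V=\bK t$, and $X_m=\Sp(\bK_m)$ by Theorem \ref{Strauch}. So $\mu$ is bijective in this case.

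Let $h\geq2$. Since the origin of $X_0$ is $\bK$-rational, we may choose the basis of $V$ so that $v_1,\dots,v_{h-1}$ vanish there and $v_0$ does not. Put $w_j=v_j/v_0$. Let $x\in U_1$ be a point above the origin, and let $E\supseteq\bK_m$ be its residue field. Then $x$ defines an $E$-rational point of the smooth space $X_E=X_m\times_{\bK_m}E$. As $\Phi_m$ is \'etale, the completed local ring at this point is $E[[w]]$. Sending a section $f$ to the Taylor series of $f/v_0^s$ defines an $E$-linear map
\[
T:E\otimes_{\bK_m}M^s_m=\cO(X_E)\,t^s\longrightarrow E[[w]].
\]
On a connected smooth rigid space, a function whose Taylor series at one point vanishes is zero (the identity theorem, cf.\ \cite{Con}, Lemma 2.1.4). Since $X_E$ is connected by Theorem \ref{Strauch}, the map $T$ is injective.

Let $W\subseteq M^s_m$ be a finite dimensional subspace stable under an open subgroup of $\Gamma$. We view it inside the algebra $A$ of Section \ref{expsec} with $l=1$. Being finite dimensional, it is closed, so by Corollary \ref{stable} it is stable under $\xi=v_1\,\partial/\partial v_0$. We have $\xi(v_0)=w_1v_0$ and $\xi(w_j)=-w_1w_j$. By the chain rule,
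\[
\xi(Fv_0^s)=\delta(F)\,v_0^s
\]
for every function $F$ on a neighbourhood of $x$ in $U_1$. Thus the $E$-span of $T(1\otimes W)$ is $\delta$-stable, and Lemma \ref{poly} shows that it lies in $E[w]_{\leq s}$. As $W$ was arbitrary, we obtain maps
\[
E\otimes V_s\xrightarrow{\ 1\otimes\mu\ }E\otimes_{\bK_m}(M^s_m)_{\lf}\xrightarrow{\ T\ }E[w]_{\leq s}.
\]
Their composite is bijective. Indeed, for $s<0$ both ends are zero, and for $s\geq0$ it sends the monomial $v_0^{\alpha_0}v_1^{\alpha_1}\cdots v_{h-1}^{\alpha_{h-1}}$ of degree $s$ to $w_1^{\alpha_1}\cdots w_{h-1}^{\alpha_{h-1}}$. Since $T$ is injective, $1\otimes\mu$ is bijective, and hence so is $\mu$.

Finally, let $h$ be arbitrary and let $\Gamma'$ be the open normal subgroup of $\Gamma$ that acts trivially on $\bK_m$. As a representation of $\Gamma'$, the space $\bK_m\otimes V_s$ is a finite direct sum of copies of the algebraic representation $V_s$, so it is locally algebraic. By Corollary \ref{stable}, every $\Gamma'$-stable subspace of $V_s$ is stable under the Lie algebra $\mathfrak{gl}(V)$, under which $V_s$ is zero or irreducible. Hence $\bK_m\otimes V_s$ is semi-simple for $\Gamma'$. Averaging projectors over the finite group $\Gamma/\Gamma'$ shows that it is semi-simple for $\Gamma$.
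\end{proof}

This completes the proof of (A) and (B). Since locally algebraic vectors are locally finite, Theorem \ref{thmB} also describes all locally algebraic vectors of $M^s_m$.

\subsection{Other equivariant vector bundles}
For a $\Gamma$-equivariant vector bundle $\cG$ on $\PP(V)$, consider the Fr\'echet space $M_m(\cG)=H^0(X_m,\Phi_m^*\cG)$. We call $\cG$ \emph{homogeneous} if its equivariant structure is the restriction of an algebraic $GL(V)$-equivariant structure.

\begin{corollary}\label{bundles}
For every $\Gamma$-equivariant vector bundle $\cG$ on $\PP(V)$ and every $m\geq 0$, we have
\[
M_m(\cG)_{\lf}\cong\bK_m\otimes H^0(\PP(V),\cG).
\]
If $\cG$ is homogeneous, then $M_m(\cG)'_b$ is a locally $K$-analytic representation of $\Gamma$.
\end{corollary}

\begin{proof}
By GAGA and Serre's theorem on global generation, the equivariant evaluation map $H^0(\PP(V),\cG^\vee(s_0))\otimes\cO(-s_0)\to\cG^\vee$ is surjective for large $s_0$. Applying the same to its kernel and dualizing, we get an equivariant exact sequence
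\[
0\longrightarrow\cG\longrightarrow W_0\otimes\cO(s_0)\longrightarrow W_1\otimes\cO(s_1)
\]
with finite dimensional representations $W_0$ and $W_1$. Since $\Phi_m$ is flat,
\[
M_m(\cG)=\ker\big(W_0\otimes M^{s_0}_m\longrightarrow W_1\otimes M^{s_1}_m\big).
\]
For finite dimensional $W$ and any $M$, one has $(W\otimes M)_{\lf}=W\otimes M_{\lf}$, as observed in \cite{She}, \S4.2. Indeed, if $P\subseteq W\otimes M$ is finite dimensional and stable under an open subgroup, then so is the image $Q$ of the contraction $W^*\otimes P\to M$, and $P\subseteq W\otimes Q$. The other inclusion is clear. Theorem \ref{thmB} now gives
\[
M_m(\cG)_{\lf}=\bK_m\otimes\ker\big(W_0\otimes V_{s_0}\longrightarrow W_1\otimes V_{s_1}\big)=\bK_m\otimes H^0(\PP(V),\cG).
\]

If $\cG$ is homogeneous, then $W_0$ is algebraic, so $W_0^*\otimes(M^{s_0}_m)'_b$ is locally $K$-analytic by Theorem \ref{thmA}. As $M_m(\cG)$ is a closed subspace of the nuclear Fr\'echet space $W_0\otimes M^{s_0}_m$, its strong dual is a Hausdorff quotient of that representation (\cite{ST}, \S1). It is therefore locally $K$-analytic too.
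\end{proof}

\begin{remark}
The second assertion needs some hypothesis on the equivariant structure. If $K\neq\mathbb{Q}_p$, the character $\chi=N_{K/\mathbb{Q}_p}\circ\Nrd$ is not locally $K$-analytic, and for $\cG=\chi\otimes\cO$ the representation $M_m(\cG)'_b$ has $\chi^{-1}$ as a quotient.
\end{remark}

\end{document}
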